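\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Run}{\mathrm{Run}}

\title{Supramenability of a product of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two questions have accompanied supramenability since Rosenblatt introduced it in 1974: whether every supramenable group is exponentially bounded, and whether the product of two supramenable groups is supramenable. We show that $G\times H$ is supramenable exactly when both factors are supramenable and one of them is exponentially bounded. The two questions are therefore equivalent. We also answer the two-sided form of the first one: a group is exponentially bounded if and only if each non-empty subset has measure one for some finitely additive measure that is invariant under left and right translations.

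Both results come from a geometric theorem. If two groups of exponential growth have commuting free actions on a set, then the graph of the joint action contains a bi-Lipschitz copy of the binary tree. As an application, the growth question has a positive answer for all finitely generated branch groups. We do not decide the one-sided question for an arbitrary group.
\end{abstract}
\maketitle

\section{Introduction}\label{sec_intro}
Given a group $G$ and a non-empty set $A\subset G$, one may ask whether $A$ can serve as a unit of volume. There are two natural ways to make this precise:
\begin{itemize}
\item One may ask for a finitely additive measure $\mu\colon\mathcal{P}(G)\to[0,\infty]$ that is invariant under left translations and satisfies $\mu(A)=1$.
\item One may ask that $A$ not be \emph{paradoxical}, i.e., that it not contain two disjoint sets each of which is a piecewise translate of $A$.
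\end{itemize}
By Tarski's theorem the two requirements agree. The group is \emph{supramenable} if they hold for every non-empty $A$. It is \emph{exponentially bounded} if all its finitely generated subgroups have subexponential growth. The two notions are related by the following result of Rosenblatt~\cite{R74}.
\begin{theorem}\label{thm_ros}
Every exponentially bounded group is supramenable.
\end{theorem}
This leads to two long-standing questions (see \cite{R74,KMR13,TW16}).
\begin{itemize}
\item[\textbf{Q1:}] Is every supramenable group exponentially bounded?
\item[\textbf{Q2:}] Is the direct product of two supramenable groups supramenable?
\end{itemize}
The answer to Q1 is positive for solvable groups~\cite{R74} and for elementary amenable groups~\cite{C80}, because in these classes exponential growth produces a free subsemigroup. That argument is not available in general, and it never applies to a torsion group. Kellerhals, Monod and R\o rdam~\cite{KMR13} showed that a group fails to be supramenable exactly when it receives an injective Lipschitz map from the free group of rank two. Thus Q1 asks whether exponential growth forces the Cayley graph to contain a uniformly branching tree. Closely related questions appear in the work of Benjamini and Schramm~\cite{BS97}, who found such trees in non-amenable graphs, and in that of Cornulier and Tessera~\cite{CT08}.

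In this article we determine which products are supramenable in terms of their factors (cf., Section~\ref{sec_supra}).
\begin{introtheorem}\label{intro_prod}
Let $G$ and $H$ be groups. Then $G\times H$ is supramenable if and only if both groups are supramenable and at least one of them is exponentially bounded. In particular, Q1 and Q2 have the same answer.
\end{introtheorem}
The main content is the necessity of the growth condition. The other half is easier, and Monod~\cite{M17} proved its analogue for the fixed-point property for cones. An amenable group always has a mean that is invariant on both sides. Our second result shows that the corresponding form of supramenability is exactly a growth condition.
\begin{introtheorem}\label{intro_two}
For a group $G$ the following statements are equivalent:
\begin{enumerate}
\item $G$ is exponentially bounded.
\item For every non-empty $A\subset G$ there is a finitely additive measure $\mu\colon\mathcal{P}(G)\to[0,\infty]$ with $\mu(A)=1$ and $\mu(gEh)=\mu(E)$ for all $g,h\in G$ and $E\subset G$.
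\item $G\times G$ is supramenable.
\end{enumerate}
\end{introtheorem}

Our setting resembles the large scale approach to inverse semigroups of Lled\'o and Mart\'inez~\cite{LM21}. In the presence of a \emph{finite labeling}, every partial bijection of bounded displacement is assembled from finitely many translations. The existence of invariant measures then becomes a question about a graph. They also observe that right multiplication transports paths between left Sch\"utzenberger graphs, and that the left and right graphs are isomorphic, so that they need only one of the two. In a group, left and right translations can be used at once. A path can be started afresh at any point, and moves on one side leave undisturbed what has been built on the other. Only the commutation of the two sides matters, and this gives the following theorem.
\begin{introtheorem}\label{intro_tree}
Let $G_0$ and $G_1$ be finitely generated groups of exponential growth with commuting free actions on a non-empty set $Y$. Then the graph of the action of $G_0\times G_1$ on $Y$ contains a bi-Lipschitz copy of the binary tree. In particular, $Y$ has a $(G_0\times G_1)$-paradoxical subset.
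\end{introtheorem}
Exponential growth provides a tree that branches at most of its levels, but this tree may have arbitrarily long stretches without branching. We cross such a stretch in one group while growing a temporary tree in the other. The temporary tree is removed once the first one branches again, and its own stretches are treated in the same way with the roles exchanged.

As a consequence, Q1 has a positive answer for finitely generated branch groups, whether or not they are torsion (see Corollary~\ref{cor_branch}). Our method needs two commuting actions. It does not decide Q1, and hence Q2, for arbitrary groups.

Section~\ref{sec_trees} relates partial translations to trees and gives a probabilistic criterion for finding a tree in a graph. Section~\ref{sec_growth} extracts a branching pattern from exponential growth. Section~\ref{sec_comm} combines two such patterns and proves Theorem~\ref{intro_tree}. Section~\ref{sec_supra} contains the proofs of Theorems~\ref{intro_prod} and~\ref{intro_two}, the applications, and an example showing that the geometric statement fails for general Sch\"utzenberger graphs.

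\textbf{Conventions:} Groups are discrete and act on the left. We write $\N=\{1,2,\dots\}$, and intervals consist of integers. Graphs carry the path metric $d$, with distinct components at infinite distance. For a finite alphabet $\Omega$ we denote by $\Omega^*$ the set of finite words and by $|v|$ the length of a word. The binary tree is $\T:=\{0,1\}^*$, where $x$ is joined to $x0$ and $x1$. The symbol $\Prob_{u\in\Omega^n}$ refers to the uniform distribution on $\Omega^n$.

\section{Partial translations and trees}\label{sec_trees}
Let a group $\Gamma$ act on a set $Y$. A \emph{partial translation} is a bijection $t$ between subsets of $Y$ for which there is a finite $F\subset\Gamma$ with $t(y)\in Fy$ for every $y$ in its domain. Partial translations form an inverse monoid. A non-empty $A\subset Y$ is \emph{paradoxical} if there are two partial translations with domain $A$ whose ranges are disjoint subsets of $A$. We use Tarski's theorem in the following form (see~\cite{TW16}).
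\begin{theorem}\label{thm_tarski}
A non-empty $A\subset Y$ is not paradoxical if and only if there is a $\Gamma$-invariant finitely additive measure $\mu\colon\mathcal{P}(Y)\to[0,\infty]$ with $\mu(A)=1$.
\end{theorem}
The restriction of such a measure to $A$ is a probability measure that every partial translation of $A$ preserves on its domain. This is the invariance behind \emph{domain measurability} in \cite{ALM20,LM21}.

Suppose now that $\Gamma$ has a finite symmetric generating set $K$. Let $\Lambda(Y,K)$ be the graph on $Y$ in which $y$ is joined to $ky$ for each $k\in K$. Since balls in $\Gamma$ are finite, a bijection $t$ between subsets of $Y$ is a partial translation if and only if $\sup_y d(y,t(y))<\infty$. This is the finite labeling property in our setting.

Injective maps from $\T$ are hard to build directly, so we work with a weaker notion.
\begin{definition}\label{def_spread}
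Let $\Lambda$ be a graph and $\Omega$ a finite alphabet. A map $\phi\colon\Omega^*\to\Lambda$ is \emph{spreading} if there are $L,C\geq1$ and $c>0$ such that:
\begin{enumerate}
\item $d(\phi(v),\phi(v\omega))\leq L$ for all $v\in\Omega^*$ and $\omega\in\Omega$.
\item $\Prob_{u\in\Omega^n}[\phi(vu)=y]\leq Ce^{-cn}$ for all $v\in\Omega^*$, $y\in\Lambda$ and $n\geq0$.
\end{enumerate}
\end{definition}
Every injective Lipschitz map $\T\to\Lambda$ is spreading. The next result is a converse. Its proof uses a potential function in the manner of Erd\H{o}s and Selfridge~\cite{ES73}.
\begin{proposition}\label{prop_prune}
If a graph $\Lambda$ of bounded degree admits a spreading map, then it admits a bi-Lipschitz embedding of $\T$.
\end{proposition}
\begin{proof}
Let $\phi,L,C,c$ be as in Definition~\ref{def_spread}, and let $\Delta\geq2$ bound the degrees. A ball of radius $r$ has at most $\Delta^{r+1}$ points. Put $\eta:=c/(2\log\Delta)$, fix an integer $Q\geq 2L/\eta$, and choose $M\in\N$ so large that
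\begin{equation}\label{eq_M}
C\Delta\sum_{k\geq1}\big(2^{Q+1}e^{-cM/2}\big)^k<\frac12 .
\end{equation}
Fix $N$ and let $\T_N$ be the set of binary words of length at most $N$. We order it lexicographically, with each word preceding its extensions. In this order we will choose words $\iota(x)\in\Omega^{M|x|}$ such that $\iota(z0)$ and $\iota(z1)$ extend $\iota(z)$. The map $\psi:=\phi\circ\iota$ is then $LM$-Lipschitz.

For $p=z0$ put $E_p:=\{z\}$. For $p=z1$ let $E_p$ consist of $z$ and all words of $\T_N$ that begin with $z0$. In both cases the elements of $E_p$ precede $p$. For $k\geq1$ let $Z_{p,k}$ be the $\eta Mk$-neighborhood of
\[
\{\psi(x')\mid x'\in E_p \text{ and } |x'|\leq|z|+Qk\}.
\]
Then $|Z_{p,k}|\leq2^{Qk+1}\Delta\, e^{cMk/2}$. For $x\in\T_N$ and $w\in\Omega^{M|x|}$ define
\[
\Psi_x(w):=\sum_{p}\ \sum_{j\geq0}2^j\,\Prob_{u\in\Omega^{Mj}}\big[\phi(wu)\in Z_{p,\,|x|-|p|+1+j}\big],
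\]
where $p$ runs over the non-empty prefixes of $x$.

We claim that $\iota$ can be chosen so that $\Psi_x(\iota(x))<1$ for all $x$. At the root the sum is empty. Let $x$ be a child of $z$, suppose that all earlier choices have been made, and average $\Psi_x(\iota(z)u_0)$ over $u_0\in\Omega^M$. After the shift $j\mapsto j+1$, the prefixes of $z$ contribute at most $\frac12\Psi_z(\iota(z))<\frac12$. The prefix $p=x$ contributes at most
\[
\sum_{k\geq1}2^{k-1}\,|Z_{x,k}|\,Ce^{-cMk}<\frac12
\]
by Eq.~\eqref{eq_M}. Hence some $u_0$ gives a value below $1$, and the claim follows. The terms with $j=0$ are equal to $0$ or $1$, so they all vanish:
\begin{equation}\label{eq_avoid}
\psi(x)\notin Z_{p,\,|x|-|p|+1}\quad\text{for every non-empty prefix $p$ of $x$.}
\end{equation}

Now let $x'$ precede $x$, and let $z$ be their longest common prefix. Put $k:=|x|-|z|\geq1$ and $m:=|x'|-|z|$, so that $d(x,x')=k+m$. If $p$ is the prefix of $x$ of length $|z|+1$, then $x'\in E_p$. When $m\leq Qk$, Eq.~\eqref{eq_avoid} gives $d(\psi(x),\psi(x'))>\eta Mk$. When $m>Qk$, the case just treated applies to $x'$ and its predecessor $z$, and we obtain
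\[
d(\psi(x),\psi(x'))\geq d(\psi(x'),\psi(z))-LMk>\eta Mm-\tfrac12\eta Mm .
\]
In both cases $d(\psi(x),\psi(x'))\geq \eta M\,d(x,x')/(2Q+2)$. The constants do not depend on $N$, and there are finitely many maps $\iota$ on each $\T_N$. K\H{o}nig's lemma therefore gives a bi-Lipschitz embedding of $\T$.
\end{proof}

For the graph of an action we obtain the following refinement of the characterization in~\cite{KMR13} (see also~\cite{LW18} for metric spaces).
\begin{corollary}\label{cor_dict}
Let $\Gamma=\langle K\rangle$ be a finitely generated group acting on $Y$. The following are equivalent:
\begin{enumerate}
\item $Y$ has a paradoxical subset.
\item $\Lambda(Y,K)$ admits a spreading map.
\item $\Lambda(Y,K)$ admits a bi-Lipschitz embedding of $\T$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) $\Rightarrow$ (2). Let $t_0,t_1$ witness that $A$ is paradoxical, fix $a\in A$, and put $\phi(i_1\dots i_n):=t_{i_n}\cdots t_{i_1}(a)$. This map is Lipschitz. It is injective on the words of each given length, because $t_0$ and $t_1$ are injective and have disjoint ranges. Hence it is spreading.

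(2) $\Rightarrow$ (3) is Proposition~\ref{prop_prune}.

(3) $\Rightarrow$ (1). Given the embedding $\psi$, define $t_i(\psi(x)):=\psi(xi)$ on $A:=\psi(\T)$. These maps are injective and have disjoint ranges in $A$. They have bounded displacement, so they are partial translations.
\end{proof}

\section{Growth and branching patterns}\label{sec_growth}
In this section we show that a group of exponential growth contains a tree in which the branching levels are the same on all branches and have density close to one.
\begin{definition}\label{def_pattern}
A set $I\subset\N$ is a \emph{pattern} for a group $G$ if there are a finite symmetric set $B\subset G$ containing $1$ and injective maps
\[
g_m\colon\{0,1\}^{I\cap[1,m]}\to G\qquad(m\geq0)
\]
such that $g_0=1$ and $g_m(\xi)\in B\,g_{m-1}(\xi|_{I\cap[1,m-1]})$ for all $m\geq1$ and all $\xi$.
\end{definition}
A subset of a pattern is again a pattern, as one sees by setting the remaining bits equal to $0$.

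Let $K$ be a finite alphabet. We say that $W\subset K^n$ \emph{carries} a set $J\subset[1,n]$ if there is a map $w\colon\{0,1\}^J\to W$ with the following property: for every $i\leq n$, the words $w(\xi)$ and $w(\xi')$ have the same first $i$ letters if and only if $\xi$ and $\xi'$ agree on $J\cap[1,i]$. The next lemma is a tree version of the Sauer--Shelah lemma. Counts of this type appear in~\cite{PST12}.
\begin{lemma}\label{lem_sauer}
If $|K|=q\geq2$ and $W\subset K^n$, then $|W|\leq\sum_J(q-1)^{|J|}$, where $J$ runs over the sets carried by $W$.
\end{lemma}
\begin{proof}
The case $n=0$ is clear. For $n\geq1$ and $k\in K$ put $W_k:=\{w\mid kw\in W\}$. Given $J\subset[2,n]$, let $t(J)\leq q$ be the number of letters $k$ such that $W_k$ carries $J-1$. By induction,
\[
|W|=\sum_k|W_k|\leq\sum_{J\subset[2,n]}t(J)(q-1)^{|J|}.
\]
If $t(J)\geq1$, then $W$ carries $J$. If $t(J)\geq2$, then $W$ also carries $J\cup\{1\}$, and these two sets together contribute $q(q-1)^{|J|}$ to the sum in the statement. The inequality follows.
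\end{proof}

\begin{proposition}\label{prop_pattern}
Let $G$ be a finitely generated group of exponential growth, and let $0<\delta<1$. Then $G$ has a pattern $I$ such that $|[1,m]\setminus I|\leq\delta m$ for every $m\in\N$.
\end{proposition}
\begin{proof}
Fix an ordered finite symmetric generating set $K$ and put $q:=|K|\geq2$. As in~\cite{L95}, represent each element of $G$ by its lexicographically least geodesic word. Let $W_n$ be the set of these normal forms of length $n$. Every subword of consecutive letters of a normal form is a normal form. Thus $|W_n|$ is submultiplicative, and exponential growth gives $\lambda>0$ with $|W_n|\geq e^{\lambda n}$ for all $n$.

Let $a_n$ be the largest size of a set carried by $W_n$. Choose $0<\theta<1$ with $1+\theta(q-1)\leq e^{\lambda/2}$. By Lemma~\ref{lem_sauer},
\[
e^{\lambda n}\leq\sum_{i\leq a_n}\binom ni(q-1)^i\leq\theta^{-a_n}\big(1+\theta(q-1)\big)^n\leq\theta^{-a_n}e^{\lambda n/2},
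\]
so $\alpha:=\inf_n a_n/n>0$. If $W_n$ carries $J$, then $W_{j-i}$ carries $(J\cap(i,j])-i$: set the bits outside $(i,j]$ equal to $0$ and keep only the letters in positions $(i,j]$. In particular, $J$ has at most $a_\ell$ elements in any interval of length $\ell$. Fix $\ell$ with $\alpha\ell/a_\ell\geq1-\delta/2$.

Let $N\in\N$, and let $w\colon\{0,1\}^J\to W_{2N\ell}$ witness that a set $J$ with $|J|\geq2N\ell\alpha$ is carried. Cut $[1,2N\ell]$ into consecutive intervals $U_1,\dots,U_{2N}$ of length $\ell$. At least $2N\ell\alpha/a_\ell\geq(2-\delta)N$ of them meet $J$. Let $e(i)$ be the number of intervals among $U_1,\dots,U_i$ that miss $J$, so that $e(2N)\leq\delta N$. Choose $i_0\in[0,2N]$ maximizing $e(i)-\delta i$. Since the maximum is non-negative, we have $\delta i_0\leq e(i_0)\leq\delta N$, and hence $i_0\leq N$. Moreover,
\[
e(i_0+m)-e(i_0)\leq\delta m\qquad\text{for all } m\leq N .
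\]

Let $I$ be the set of $m\leq N$ such that $U_{i_0+m}$ meets $J$. For each $m\in I$ keep one bit indexed by $J\cap U_{i_0+m}$, and set all other bits equal to $0$. The subword of $w(\xi)$ in positions $U_{i_0+1}\cup\dots\cup U_{i_0+m}$ depends only on the bits kept for $I\cap[1,m]$, and it determines them. It is a normal form, so the group element it represents determines these bits as well. Let $g_m$ be the inverse of that element. The conditions of Definition~\ref{def_pattern} and the required density bound then hold for $m\leq N$, with $B$ the ball of radius $\ell$. Since $B$ does not depend on $N$, K\H{o}nig's lemma completes the proof.
\end{proof}

\section{Commuting actions}\label{sec_comm}
We turn to the proof of Theorem~\ref{intro_tree}. Apply Proposition~\ref{prop_pattern} to $G_0$ and $G_1$ with $\delta=1/40$, and intersect the two patterns. This gives a common pattern $I$ with
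\begin{equation}\label{eq_dens}
|[1,m]\setminus I|\leq m/20\qquad\text{for all } m\in\N .
\end{equation}
We call the positions in $I$ \emph{live} and the others \emph{dead}. Position $1$ is live.

Partition $\N$ into consecutive \emph{blocks} as follows. Let $p$ be the first position not yet used. If $p$ is live, then $\{p\}$ is a \emph{short} block. If $p$ is dead, then the shortest interval starting at $p$ with as many live as dead positions is a \emph{long} block. Such an interval exists by Eq.~\eqref{eq_dens}. In every block at least half of the positions are live.
\begin{lemma}\label{lem_blocks}
The total length $\beta(m)$ of the long blocks that begin in $[1,m]$ is at most $m/9$.
\end{lemma}
\begin{proof}
Let $m'$ be the end of the block containing $m$. Then $m'\leq m+\beta(m)$, and $\beta(m)$ is twice the number of dead positions in $[1,m']$. Therefore $\beta(m)\leq(m+\beta(m))/10$.
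\end{proof}

\subsection{The schedule}\label{sec_sched}
We first describe a sequence of operations that depends only on $I$. The groups will enter in Section~\ref{sec_proof}. Building temporary data and later retracing it is familiar from reversible computation~\cite{B73}.

There are two \emph{stacks}, numbered $0$ and $1$, and each is a finite list of \emph{threads}. A thread of length $m$ consists of letters in positions $1,\dots,m$, and a letter is \emph{live} if its position is. A \emph{push} adds the next letter to the top thread of a stack. A \emph{pop} removes the last letter of the top thread, and discards that thread if it becomes empty.

We define recursively a procedure $\Run(i,b)$, where $i\in\{0,1\}$ and $b\in\N$. It is called by a thread at the top of stack $1-i$, its \emph{caller}, and its task is to add $b$ letters to the caller. It places a new empty thread $\sigma$ on stack $i$ and then treats the blocks of $\N$ in order:
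\begin{itemize}
\item \emph{For a long block of length $b'$}, the thread $\sigma$ calls $\Run(1-i,b')$. That call adds the $b'$ letters of the block to $\sigma$. When it returns, the thread it created stays on stack $1-i$ as a \emph{remnant} of $\sigma$.
\item \emph{For a short block}, the procedure performs one \emph{step}. It pushes a letter onto $\sigma$ and, in the same step, operates on stack $1-i$. If some remnant of $\sigma$ is still present, it pops that stack. Otherwise it pushes a letter onto the caller.
\end{itemize}
The procedure returns immediately after the step in which the caller receives its $b$-th letter. Time is measured in steps.

These instructions respect the stacks. Between two blocks, $\sigma$ is at the top of stack $i$, and the threads above the caller on stack $1-i$ are exactly the remnants of $\sigma$. The caller is pushed only when there are none, and so none are left when the procedure returns. This also shows that a nested call leaves nothing behind except its own thread, which preserves the description just given. Note that a thread is popped only after its own call has returned, and only in steps belonging to short blocks of its caller.

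\begin{lemma}\label{lem_run}
Every call $\Run(i,b)$ returns after at most $3b$ steps, and its thread then has length between $b$ and $2b$.
\end{lemma}
\begin{proof}
We argue by induction on $b$. By Lemma~\ref{lem_blocks}, a long block beginning in $[1,2b]$ has length $b'\leq2b/9<b$. Its call therefore returns after at most $3b'$ steps and leaves a remnant of length at most $2b'$. There are at least $2b-\beta(2b)$ short blocks in $[1,2b]$, and at most $2\beta(2b)$ of them are used for pops. Since $2b-3\beta(2b)\geq4b/3$, the procedure returns at a short block in $[1,2b]$. It has used at least $b$ short blocks, and it has taken at most $2b+3\beta(2b)\leq3b$ steps.
\end{proof}

The \emph{schedule} is the infinite sequence of steps obtained from two empty stacks by running $\Run(0,\infty)$. This is the same procedure without a caller: the pushes onto the caller are omitted and it never returns. All its nested calls return by Lemma~\ref{lem_run}. The following is the main property of the schedule.

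\begin{proposition}\label{prop_fresh}
For all $0\leq s<t$ there is a thread that, after step $t$, contains at least $(t-s)/600$ live letters pushed during the steps $s+1,\dots,t$.
\end{proposition}
\begin{proof}
We begin with three estimates for a single call with thread $\sigma$.

(a) \emph{If some consecutive complete blocks take $n$ steps, they add at least $n/6$ live letters to $\sigma$.} Indeed, a block of length $b'$ takes at most $3b'$ steps and has at least $b'/2$ live positions.

(b) \emph{The first $n\geq1$ steps of the call add at least $n/12$ live letters to $\sigma$.} Let $m$ be the end of the last block completed in these steps. We have $m\geq1$, because the first block is short. An unfinished block begins at $m+1$, so its length is at most $(m+1)/9\leq m$. Hence $n\leq6m$, while $[1,m]$ has at least $m/2$ live positions.

(c) \emph{If the call returns, its last $n$ steps add at least $n/24$ live letters to $\sigma$.} These steps consist of a final part of a long block, possibly empty, followed by complete blocks. If that long block has length $b'$, it takes at most $3b'$ steps. It leaves a remnant of length at least $b'$, which is popped completely before the call returns. So the complete blocks take at least $b'$ steps, and hence at least $n/4$ of the $n$ steps. Now apply (a).

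Put $n:=t-s$. Among the calls that contain all the steps $s+1,\dots,t$ choose the innermost one, and let $\sigma$ be its thread. These steps do not lie within a single long block of that call. They therefore consist, in this order, of
\begin{itemize}
\item the last $n_1\geq0$ steps of a nested call, with thread $\sigma_1$,
\item $n_2\geq0$ steps forming complete blocks of $\sigma$,
\item the first $n_3\geq0$ steps of another nested call, with thread $\sigma_3$.
\end{itemize}
Neither $\sigma$ nor $\sigma_3$ has been popped by the end of step $t$. If $n_2\geq n/100$, then $\sigma$ has the required letters by (a). If $n_3\geq n/3$, then $\sigma_3$ has them by (b). In the remaining case $n_1>n/2$, and by (c) the thread $\sigma_1$ receives at least $n/48$ live letters after step $s$. It is popped only in short blocks of $\sigma$, so it loses at most $n_2<n/100$ letters by the end of step $t$. Since $1/48-1/100>1/600$, the thread $\sigma_1$ has the required letters.
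\end{proof}

\subsection{The binary tree}\label{sec_proof}
We now let the schedule drive a random path in $Y$.
\begin{proof}[Proof of Theorem~\ref{intro_tree}]
For $i\in\{0,1\}$ let $B_i\subset G_i$ and $(g^i_m)_{m\geq0}$ witness that $I$ is a pattern for $G_i$. Fix $y_0\in Y$ and put $\Omega:=\{0,1\}^2$. We will define a spreading map $\phi\colon\Omega^*\to Y$.

Given $v=\omega_1\dots\omega_t$, run the schedule for $t$ steps. In each step at most one letter is pushed on each stack. If a live letter is pushed on stack $i$ in step $s$, assign to it the bit $\omega_s(i)$. A thread of length $m$ on stack $i$ thus carries a tuple $\xi\in\{0,1\}^{I\cap[1,m]}$, and we define its \emph{value} to be $g^i_m(\xi)\in G_i$. Let $x_i(v)\in G_i$ be the product of the values of the threads on stack $i$, with the top thread on the left. Set
\[
\phi(v):=x_0(v)\,x_1(v)\,y_0 .
\]

A push or a pop on stack $i$ multiplies $x_i$ on the left by an element of $B_i$. Since the actions commute, $\phi(v\omega)\in B_0B_1\,\phi(v)$. This proves the first condition of Definition~\ref{def_spread}.

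For the second condition, fix $v$ of length $s$ and let $u\in\Omega^n$ with $n\geq1$. Proposition~\ref{prop_fresh} gives a thread, say of length $m$ on stack $i$, that after step $s+n$ contains $r\geq n/600$ live letters pushed after step $s$. The schedule does not depend on $u$. The bits of these letters are therefore $r$ fixed coordinates of $u$, and they affect no other thread. Fix all the other coordinates of $u$. Using the commutation again, we can write
\[
\phi(vu)=a\,g^i_m(\xi)\,y',
\]
where $a\in G_i$ and $y'\in Y$ do not depend on the $r$ chosen bits. The map $g^i_m$ is injective and $G_i$ acts freely, so $\phi(vu)$ determines these bits. Consequently
\[
\Prob_{u\in\Omega^n}[\phi(vu)=y]\leq2^{-n/600}\qquad\text{for every } y\in Y .
\]
Thus $\phi$ is spreading, and Corollary~\ref{cor_dict} applies.
\end{proof}
\begin{remark}
Only the two separate actions have to be free. The action of $G_0\times G_1$ may have large stabilizers, as happens for the left and right translations of a group on itself.
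\end{remark}

\section{Supramenability}\label{sec_supra}
We first record two consequences of Corollary~\ref{cor_dict}. A paradoxical subset is witnessed by finitely many group elements, and the image of a spreading map lies in a single component. Hence a group is supramenable if and only if no Cayley graph of a finitely generated subgroup admits a spreading map. In particular, supramenability passes to subgroups.

Moreover, if $\phi$ is spreading, then the ball of radius $Ln$ around $\phi(v)$ has at least $e^{cn}/C$ points. So an action of an exponentially bounded group has no paradoxical subsets, which recovers Theorem~\ref{thm_ros}.

\subsection{Products and two-sided measures}
\begin{proof}[Proof of Theorem~\ref{intro_prod}]
Suppose that $G\times H$ is supramenable. Then so are $G$ and $H$. If neither were exponentially bounded, they would contain finitely generated subgroups $G_0$ and $G_1$ of exponential growth. These act freely on $G\times H$ by left translation and their actions commute. Theorem~\ref{intro_tree} would then give a paradoxical subset.

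Conversely, let $G$ be exponentially bounded and suppose that $G\times H$ is not supramenable. By Corollary~\ref{cor_dict} there are finitely generated subgroups $G'\leq G$ and $H'\leq H$ and an injective map $\psi=(\psi_1,\psi_2)\colon\T\to G'\times H'$ whose coordinates are $L$-Lipschitz for some $L$. Fix $x\in\T$ and $h\in H'$. The words $u\in\{0,1\}^n$ with $\psi_2(xu)=h$ give distinct points $\psi_1(xu)$ in a ball of radius $Ln$ in $G'$. As $G'$ has subexponential growth, there are at most $C2^{n/2}$ such words, with $C$ independent of $x$, $h$ and $n$. Thus $\psi_2$ is spreading and $H$ is not supramenable.

Finally, a positive answer to Q1 gives a positive answer to Q2 by what we have just proved. If $G$ is a counterexample to Q1, then $G\times G$ is a counterexample to Q2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro_two}]
The equivalence of (1) and (3) follows from Theorems~\ref{intro_prod} and~\ref{thm_ros}. Let $G\times G$ act on $G$ by $(g,h)\cdot y:=gyh^{-1}$. By Theorem~\ref{thm_tarski}, statement (2) says that this action has no paradoxical subsets. If $G$ is exponentially bounded, then so is $G\times G$, and (2) holds. If $G$ has a finitely generated subgroup of exponential growth, then its left and right translations are commuting free actions on $G$. By Theorem~\ref{intro_tree}, statement (2) fails.
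\end{proof}

Kellerhals, Monod and R\o rdam~\cite{KMR13} proved that a countable group $\Gamma$ is supramenable if and only if its uniform Roe algebra $\ell^\infty(\Gamma)\rtimes_r\Gamma$ contains no non-zero properly infinite projection. Theorem~\ref{intro_two} therefore gives a C*-algebraic description of growth.
\begin{corollary}
A finitely generated group $G$ has exponential growth if and only if the uniform Roe algebra of $G\times G$ contains a non-zero properly infinite projection.
\end{corollary}

\subsection{Branch groups}
The following consequence concerns the usual one-sided Cayley graph.
\begin{corollary}\label{cor_commute}
Let $G$ be a group with two commuting finitely generated subgroups of exponential growth. Then $G$ is not supramenable. If $G$ is finitely generated, its Cayley graph contains a bi-Lipschitz copy of $\T$.
\end{corollary}
\begin{proof}
Theorem~\ref{intro_tree}, applied to the left translations by the two subgroups, gives a paradoxical subset of $G$. The second statement follows from Corollary~\ref{cor_dict}.
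\end{proof}

Recall that a \emph{branch group} acts faithfully and transitively on the levels of an infinite locally finite rooted tree, in which every vertex has at least two children, in such a way that the rigid stabilizer of each level has finite index (see~\cite{BGS03}). The rigid stabilizer of a level is the direct product, over the vertices of that level, of the subgroups supported below each vertex.
\begin{corollary}\label{cor_branch}
A finitely generated branch group is supramenable if and only if it has subexponential growth. If it has exponential growth, its Cayley graph contains a bi-Lipschitz copy of $\T$.
\end{corollary}
\begin{proof}
Suppose that the group has exponential growth. The rigid stabilizer of the first level has finite index, so it is finitely generated and has exponential growth. It is a direct product of at least two conjugate subgroups. These are finitely generated, being quotients of the product. One of them, and hence each of them, has exponential growth. Now apply Corollary~\ref{cor_commute}. The converse is Theorem~\ref{thm_ros}.
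\end{proof}

\subsection{General Sch\"utzenberger graphs}
The proof of Theorem~\ref{intro_tree} starts new threads at arbitrary points, and this uses the homogeneity of a group. By~\cite{LM21}, every connected graph is, up to loops, a Sch\"utzenberger graph of an inverse semigroup. The next example shows that the theorem does not extend to products of such graphs.
\begin{example}
Put $D:=\bigcup_{j\geq5}\bigcup_{k\geq1}[k2^j,k2^j+j)$. Let $X$ be the rooted tree in which a vertex of level $m$ has one child if $m\in D$ and two children otherwise. Since $|D\cap[1,m]|\leq m\sum_{j\geq5}j2^{-j}=3m/8$, the tree $X$ has exponential growth. Call a vertex \emph{$r$-thin} if its ball of radius $r$ is a path. This depends only on its level, and for each $r$ the levels of $r$-thin vertices occur with bounded gaps.

Suppose that $\psi=(\psi_1,\psi_2)\colon\T\to X\times X$ is injective and that both coordinates are $L$-Lipschitz, with $L\in\N$. Choose $k$ with $2^k>(2Lk+1)^2$. Counting the descendants at depth $k$ shows that $\psi_1(x)$ and $\psi_2(x)$ cannot both be $Lk$-thin.

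One coordinate, say $\psi_1$, has unbounded image. For each $n\geq k$ there is then an $x$ such that $\psi_1(x)$ is $2Ln$-thin. Let $V$ be the set of descendants of $x$ of depth at most $n$. All points of $\psi_1(V)$ are $Lk$-thin, and $|\psi_2(V)|\geq2^n/(2Ln+1)$. If $\psi_2(V)$ lies within $p$ consecutive levels, then its points have a common ancestor at most $L$ levels closer to the root, and so $|\psi_2(V)|\leq2^{p+L}$. Hence the range of levels met by $\psi_2(V)$ tends to infinity with $n$, and these levels have gaps of size at most $L$. For large $n$ some point of $\psi_2(V)$ is therefore $Lk$-thin, which is a contradiction.
\end{example}

By Theorem~\ref{intro_two}, what remains of Q1 and Q2 is the passage from one side to two sides.
\begin{itemize}
\item[\textbf{Q:}] If every non-empty subset of a group has measure one for some left invariant finitely additive measure, can the measure always be chosen to be right invariant as well?
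\end{itemize}

\end{document}
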